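\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Worst-case eigenvalue condition numbers for real randomized methods for singular matrix pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Three methods by Hochstenbach, Mehl, and Plestenjak use random matrices to turn a singular pencil into a regular one with the same true eigenvalues. Kressner and Plestenjak determined the resulting growth of the eigenvalue condition numbers, but for real random matrices they need both the pencil and the eigenvalue to be real. We remove these assumptions. We derive the exact distribution of the growth factor, which now depends on the pencil, and we identify the worst pencil. It maximizes every increasing convex moment of the number of lost digits. It also maximizes the failure probability at all levels below an absolute constant, and this restriction on the level cannot be dropped. We give an explicit tail bound, valid for all pencils, whose leading constant is optimal and equals $\pi^2/8$ times the constant for a real eigenvalue. On average, real random matrices cost less than $0.44$ decimal digits more than complex ones.

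\medskip\noindent
{\bf Keywords} Singular pencil $\cdot$ Eigenvalue condition number $\cdot$ Randomized numerical method $\cdot$ Real perturbations $\cdot$ Random matrices

\noindent
{\bf Mathematics Subject Classification} 65F15 $\cdot$ 15A22 $\cdot$ 15B52 $\cdot$ 60E15
\end{abstract}

\section{Introduction}

This work concerns the accuracy of three randomized methods from \cite{HMP19,HMP23} when their random matrices are real. Let $A-\lambda B$ be an $n\times n$ singular pencil, so that its \emph{normal rank} $\max_{\zeta\in\CC}\operatorname{rank}(A-\zeta B)$ equals $n-k$ for some $k\ge1$. Its finite \emph{eigenvalues} are the points $\lambda_0$ at which the rank drops below $n-k$. The first method draws $n\times k$ matrices $U,V$ with orthonormal columns and solves the eigenvalue problem for
\begin{equation}\label{eq:pert}
 \widetilde A-\lambda\widetilde B=A-\lambda B+U(D_A-\lambda D_B)V^*,
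\end{equation}
where $D_A-\lambda D_B$ is a regular $k\times k$ pencil. The second method projects $A-\lambda B$ onto the orthogonal complements of the ranges of $U$ and $V$, and the third one borders it with $U$ and $V^*$.

A simple eigenvalue $\lambda_0$ survives all three transformations. However, its reciprocal condition number is multiplied by a random factor $\rho=|\alpha||\beta|\le1$, where $\alpha$ depends on $V$ and $\beta$ on $U$. For independent, uniformly distributed $U$ and $V$, Kressner and Plestenjak \cite[Section 4]{KP} obtained the following results. If $U,V$ are complex, then $|\alpha|^2,|\beta|^2\sim\mathrm{Beta}(1,k)$ and $\PP(\rho<t)\le k^2t^2(1-2\ln t)$. If $U,V$ are real, \emph{and $A$, $B$, $\lambda_0$ are real as well}, then $|\alpha|^2,|\beta|^2\sim\mathrm{Beta}(1/2,k/2)$ and
\begin{equation}\label{eq:KP}
 \PP(\rho<t)\le\frac{2k}{\pi}\,t\ln\frac1t+\mathcal O(t),\qquad t\to0 .
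\end{equation}
This leaves out the non-real eigenvalues of a real pencil that is processed in real arithmetic. The experiments in \cite[Section 5]{KP} show that the distribution of $\rho$ then changes even between equivalent pencils, and that its mean can be smaller than in both cases above.

We treat real $U,V$ with no assumption on the pencil or on the simple eigenvalue. After deriving the distribution of $|\alpha|$ and $|\beta|$, we show that the worst case is the eigenvalue $\lambda_0=\ii$ of the real pencil
\begin{equation}\label{eq:worst}
 0_{k\times k}\oplus\begin{bmatrix}-\lambda&1\\-1&-\lambda\end{bmatrix}.
\end{equation}
If $\rho_\star$ denotes the factor $\rho$ for this example, then every finite simple eigenvalue of every pencil of normal rank $n-k$ satisfies
\begin{align*}
 \EE\,\varphi(-\ln\rho)&\le\EE\,\varphi(-\ln\rho_\star)&&\text{for all convex nondecreasing }\varphi,\\
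 \PP(\rho<t)&\le\PP(\rho_\star<t)&&\text{for }0<t\le\eta_0/k,\\
 \PP(\rho<t)&\le c_k^2\,t\ln\frac1{2kt}+4kt&&\text{for }0<t\le1/(2k);
\end{align*}
see Theorems \ref{thm:convex} and \ref{thm:tail}. Here $\eta_0>0$ is an absolute constant, and the constant
\begin{equation}\label{eq:ck}
 c_k=\sqrt{\frac\pi2}\;\frac{\Gamma((k+1)/2)}{\Gamma(k/2)}\le\frac{\sqrt{\pi k}}2
\end{equation}
is optimal for every $k$. In particular, the bound \eqref{eq:KP} does not carry over unchanged to non-real eigenvalues, since $c_3^2=2>6/\pi$.

\paragraph{Related work}
Lotz and Noferini \cite{LN} introduced weak condition numbers to describe the sensitivity of eigenvalues of singular problems. Kressner and \v{S}ain Glibi\'c \cite{KSG} used them to analyze full-rank random perturbations, and pointed out that the underlying invariance argument breaks down for real perturbations of a non-real eigenvalue. The same obstacle occurs in \cite{KP}, which is the closest earlier work and supplies the factorization $\rho=|\alpha||\beta|$. A recent overview is given in \cite{EKN}. For regular problems, real perturbations of non-real eigenvalues were studied in \cite{BK} in the worst case and in \cite{BGKS,CES} in the random case. We do not consider weak condition numbers under full-rank real perturbations here.

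Two of our tools are classical. The density in Proposition~\ref{prop:density} comes from a Kac--Rice computation, of the kind used for complex zeros of real random polynomials \cite{SV,Mac}. Lemma~\ref{lem:sphere} is the chord argument behind Malmheden's theorem \cite{AKS}.

\paragraph{Outline}
Section~\ref{sec:prelim} reduces the problem to the null vector of a Gaussian matrix. Section~\ref{sec:analysis} contains the exact distribution and the comparison with \eqref{eq:worst}. It also relates the decay of the tail to the minimal indices of the pencil. The examples in Section~\ref{sec:examples} address the sharpness of the results.

\section{Preliminaries}\label{sec:prelim}

Throughout, $A,B\in\CC^{n\times n}$, the normal rank is $n-k$ with $k\ge1$, and $\lambda_0\in\CC$ is a simple eigenvalue. The matrices $U,V$ are independent and uniformly distributed on the \emph{real} Stiefel manifold. All norms are Euclidean or spectral norms.

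\subsection{Eigenvectors and condition numbers}

We use the setting of \cite[Section 2]{KP}. Let $X=[X_1\ x]$ be an $n\times(k+1)$ orthonormal basis of $\ker(A-\lambda_0B)$ such that $X_1$ spans the intersection of this kernel with the minimal reducing subspace. Let $Y=[Y_1\ y]$ be the analogous basis on the left. Then $Y^*BX_1=0$, $Y_1^*BX=0$, and $y^*Bx\ne0$. The reciprocal condition number of $\lambda_0$ is
\[
 \gamma(\lambda_0)=|y^*Bx|\,(1+|\lambda_0|^2)^{-1/2}.
\]
Suppose that $V^*X_1$, $U^*Y_1$, and $D_A-\lambda_0D_B$ are invertible. Multiplication by $Y_1^*$ shows that every null vector of $\widetilde A-\lambda_0\widetilde B$ lies in $\ker V^*$, and hence also in $\ran X$. This determines a unit right eigenvector $\tilde x$ up to a phase, and a unit left eigenvector $\tilde y$ is obtained in the same way. With $\alpha=x^*\tilde x$ and $\beta=y^*\tilde y$ we have $\tilde y^*\widetilde B\tilde x=\alpha\bar\beta\,y^*Bx\ne0$. Therefore \eqref{eq:pert} is regular, and $\lambda_0$ is a simple eigenvalue of it with reciprocal condition number
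\[
 \widetilde\gamma=\rho\,\gamma(\lambda_0),\qquad \rho=|\alpha||\beta| .
\]
Projection and augmentation give the same $\widetilde\gamma$ \cite[Section 3]{KP}. The factors $|\alpha|$ and $|\beta|$ are independent. Every statement about $|\alpha|$ below holds for $|\beta|$ with $Y$ in place of $X$.

\subsection{Reduction to a Gaussian matrix}\label{sec:reduction}

Only the range of $V$ matters, so we may replace $V$ by an $n\times k$ matrix $\Omega$ with independent real standard normal entries. Then $\alpha$ is the last entry of a unit null vector of
\[
 G=[G_1\ g]=\Omega^T[X_1\ x].
\]
The Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
 \EE|\det(\Omega^TZ)|^2=k!\,\det(Z^*Z),\qquad Z\in\CC^{n\times k}.
\end{equation}
Thus $\det G_1$ is a nonzero polynomial in $\Omega$, and $G_1$ is almost surely invertible. The distribution of $G$ is determined by $X^*X=I$ and by the complex symmetric matrix
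\[
 C=X^TX=\begin{bmatrix}C_1&v\\v^T&w\end{bmatrix},\qquad C_1\in\CC^{k\times k},\quad\|C\|\le1 .
\]
We write $F_C(t)=\PP(|\alpha|<t)$ and denote the singular values of $C_1$ by $\tau_1,\dots,\tau_k$.

Identify $\CC^{k+1}=\CC^k\times\CC$ with $\RR^{2k}\times\RR^2$, and let
\[
 M=\begin{bmatrix}M_{11}&M_{12}\\M_{12}^T&M_{22}\end{bmatrix}
\]
be the real symmetric matrix of the quadratic form $z\mapsto\re(z^TCz)$. By the Takagi factorization, $\|M\|=\|C\|$, the eigenvalues of $M_{11}$ are $\pm\tau_i$, and those of $M_{22}$ are $\pm|w|$. Moreover, $M_{12}^TM_{12}=\|v\|^2I_2$.

Every complex symmetric $C$ with $\|C\|\le1$ arises from a matrix $X$ with orthonormal columns that depends continuously on $C$. Indeed, we can define $X$ by $\re(Xz)=((I+M)/2)^{1/2}z$. Hence the distribution of $|\alpha|$ is weakly continuous in $C$, and
\begin{equation}\label{eq:lsc}
 F_C(t)\le\liminf_{C'\to C}F_{C'}(t).
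\end{equation}
It therefore suffices to prove upper bounds that are continuous in $C$ for \emph{nondegenerate} $C$, by which we mean $\|C\|<1$ and $w\ne0$.

For the pencil \eqref{eq:worst} we have $X_1=Y_1=[e_1\ \cdots\ e_k]$ and $x=y=(e_{k+1}+\ii e_{k+2})/\sqrt2$, so that $C=I_k\oplus0$. We mark the quantities for this pencil by a star. Thus $F_\star=F_{I_k\oplus0}$ and $\rho_\star=|\alpha_\star||\beta_\star|$.

\section{Probabilistic analysis}\label{sec:analysis}

For $0<t<1$ we use the abbreviations
\[
 a=t^2,\qquad b=1-t^2,\qquad m=(k-1)/2,
\]
and $(r)_j=r(r+1)\cdots(r+j-1)$. The symbol $\EE_\sigma$ denotes the expectation over $\sigma\sim\mathrm{Beta}(1,m)$, which has the density $m(1-\sigma)^{m-1}$. For $k=1$ this means $\sigma=1$. We will need
\begin{equation}\label{eq:sigma}
 \EE_\sigma\sigma^j=\frac{j!}{(m+1)_j},\qquad \EE_\sigma(2\sigma)^{-1/2}=c_k,\qquad \PP(\sigma<r)\le kr .
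\end{equation}
The bounds $m\le\Gamma(m+1)^2/\Gamma(m+\frac12)^2\le m+\frac12$, together with $c_1^2=1/2$ and $c_2^2=\pi^2/8$, show that $k/2\le c_k^2\le\pi k/4$.

\subsection{Distribution of $|\alpha|$}

\begin{proposition}\label{prop:density}
Let $\|C\|<1$ and $q=z^TCz$. The unit null vector of $G$, multiplied by an independent uniform phase, has the density
\begin{equation}\label{eq:density}
 f_C(z)=\frac{1-\|Cz\|^2}{(1-|q|^2)^{k/2+1}}
\end{equation}
with respect to the uniform distribution on the unit sphere of $\CC^{k+1}$. Furthermore,
\begin{equation}\label{eq:green}
 F_C(t)=1-b^k-ab^kS_C'(a),
\end{equation}
where $S_C(a)$ is the mean, over all unit vectors $z$ with $|z_{k+1}|^2=a$, of
\[
 \Psi(z)=\sum_{j\ge1}\frac{(k/2)_j}{2j\cdot j!}\,|q|^{2j}.
\]
\end{proposition}

\begin{proof}
Since $\|C\|<1$, the matrix $G$ has a density. We first scale the null vector as $z=(\zeta,1)$. The substitution $g=-G_1\zeta$ shows that the density of $\zeta$ is the density of $Gz$ at $0$ times $\EE[\,|\det G_1|^2\mid Gz=0\,]$. The first factor equals $\pi^{-k}(\|z\|^4-|q|^2)^{-k/2}$. The conditioning replaces $\Omega$ by $\Pi\Omega$, where $\Pi$ is the real orthogonal projector onto the complement of $h=Xz$ and $\bar h$. By \eqref{eq:CB}, the second factor is $k!\det(X_1^*\Pi X_1)$. Using Gram determinants and $X^*\bar h=\overline{Cz}$, we get
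\[
 \det(X_1^*\Pi X_1)=\frac{\mathrm{Gram}(X_1,h,\bar h)}{\mathrm{Gram}(h,\bar h)}
 =\frac{\mathrm{Gram}(X,\bar h)}{\mathrm{Gram}(h,\bar h)}
 =\frac{\|z\|^2-\|Cz\|^2}{\|z\|^4-|q|^2}.
\]
In these coordinates the uniform distribution has the density $k!\,\pi^{-k}\|z\|^{-2k-2}$. Division by it gives \eqref{eq:density}.

Let $L=\sum_i\partial_{z_i}\partial_{\bar z_i}$ act on functions on the sphere through their homogeneous extensions of degree zero. If $P$ is a polynomial that is homogeneous of degree $r$ in $z$ and in $\bar z$, Euler's identity gives $LP=\sum_i\partial_{z_i}\partial_{\bar z_i}P-r(r+k)P$ on the sphere. In particular,
\[
 L|q|^{2j}=4j^2\|Cz\|^2|q|^{2j-2}-2j(2j+k)|q|^{2j}.
\]
Summing over $j$ with the binomial series for $(1-|q|^2)^{-k/2-1}$ yields $L\Psi=k(1-f_C)$. The operator $L$ commutes with unitary transformations. On a function $S$ of $a=|z_{k+1}|^2$ it acts as
\[
 LS=abS''+(1-(k+1)a)S'=b^{1-k}(ab^kS')'.
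\]
Under the uniform distribution, $a$ has the density $kb^{k-1}$. Hence the density of $|\alpha|^2$ is $kb^{k-1}-(ab^kS_C')'$. Since $\Psi$ is smooth on the sphere, $aS_C'(a)\to0$ as $a\to0$, and integration gives \eqref{eq:green}.
\end{proof}

The next lemma allows us to carry out most of the integration in $S_C$.

\begin{lemma}\label{lem:sphere}
Let $N\in\RR^{2k\times2k}$ be symmetric positive definite, let $\|\omega_0\|<1$, and let $\omega$ be uniform on the unit sphere of $\RR^{2k}$. Then
\[
 \EE\big[\big((\omega-\omega_0)^TN(\omega-\omega_0)\big)^{-k}\big]=\frac1{(1-\|\omega_0\|^2)\sqrt{\det N}} .
\]
\end{lemma}

\begin{proof}
For a unit vector $e$, let $\omega=\omega_0+re$ and $\omega_0-r'e$ be the ends of the chord through $\omega_0$, with $r,r'>0$. Then $rr'=1-\|\omega_0\|^2$ and $e^T\omega=(r+r')/2$. The surface elements satisfy $\mathrm d\omega=r^{2k-1}\dd e/(e^T\omega)$. So the expectation is the mean over $e$ of $(e^TNe)^{-k}\cdot2/(r(r+r'))$. Averaging over $\pm e$ turns the second factor into $1/(rr')$. The mean of the first factor is $(\det N)^{-1/2}$ by the formula for the volume of an ellipsoid.
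\end{proof}

For $\|C\|<1$ and $s\ge0$ we put
\[
 N(s)=(1+s)I-M_{11},\qquad T(s)=M_{22}+M_{12}^TN(s)^{-1}M_{12},
\]
and $D(s)=\det N(s)=\prod_{i=1}^k((1+s)^2-\tau_i^2)$. Let $\nu_-(s)\le\nu_+(s)$ be the eigenvalues of the $2\times2$ matrix $T(s)$. They lie in $(-1,1)$, because $T(s)\succeq M_{22}$ and $I-T(s)$ is a Schur complement of a positive definite matrix. For $s>0$, the inequalities $sI\preceq N(s)\preceq(s+2)I$ give
\begin{equation}\label{eq:nupm}
 \pm|w|+\frac{\|v\|^2}{s+2}\le\nu_\pm(s)\le\pm|w|+\frac{\|v\|^2}{s}.
\end{equation}
For a function $\phi(s,\nu)$ and $\xi$ uniform on the unit circle of $\RR^2$, define
\[
 \mathcal I(\phi)=\int_0^\infty\EE_\xi\,\phi\big(s,\xi^TT(s)\xi\big)\frac{\mathrm ds}{\sqrt{D(s)}} .
\]
Finally, let $R=R(s,\nu)=b(1+s)+a\nu$. We write $(R^2-1)_+^r$ for $(R^2-1)^r$ if $R>1$ and for $0$ otherwise.

\begin{theorem}\label{thm:exact}
If $k\ge2$ and $\|C\|<1$, then
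\begin{equation}\label{eq:exact}
 F_C(t)=1-b^{k-1}+(k-1)\,a\;\mathcal I\big((R^2-1)_+^{m-1}(1-R\nu)\big).
\end{equation}
If $C=C_1\oplus0$, then for all $k\ge1$ and $\|C_1\|\le1$,
\begin{equation}\label{eq:block}
 F_{C_1\oplus0}(t)=1-b^{k-1}+ab^{k-1}\,\EE_\sigma\prod_{i=1}^k(1-b^2\sigma\tau_i^2)^{-1/2}.
\end{equation}
\end{theorem}

\begin{proof}
For $R\ge1$ and a uniform angle $\theta$, the binomial series gives
\[
 \EE(R-|q|\cos\theta)^{-k}=\sum_{j\ge0}\frac{(k/2)_j(m+1)_j}{j!^2}\,|q|^{2j}R^{-k-2j}.
\]
Also, $\int_1^\infty(R^2-1)^mR^{-k-2j}\dd R=(j-1)!/(2(m+1)_j)$ for $j\ge1$. Let $z=(\sqrt b\,\omega,\sqrt a\,\xi)$ with independent uniform unit vectors $\omega\in\RR^{2k}$ and $\xi\in\RR^2$. The distribution of $z$ is invariant under multiplication by a phase, so
\[
 S_C(a)=\int_1^\infty(R^2-1)^m\big[\EE(R-\re q)^{-k}-R^{-k}\big]\dd R .
\]
Fix $\xi$ and put $\nu=\xi^TT(s)\xi$. The function $s\mapsto R=b(1+s)+a\nu$ is convex, smaller than $1$ at $s=0$, and unbounded. It therefore takes each value $R\ge1$ exactly once, with positive derivative. With $\omega_0=\sqrt{a/b}\,N(s)^{-1}M_{12}\xi$, completing the square gives
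\[
 R-\re q=b\,(\omega-\omega_0)^TN(s)(\omega-\omega_0),\qquad \frac{\mathrm dR}{\mathrm ds}=b\,(1-\|\omega_0\|^2).
\]
By Lemma~\ref{lem:sphere}, $\EE_\omega(R-\re q)^{-k}\dd R=b^{1-k}D(s)^{-1/2}\dd s$. A large upper limit $R_1$ of integration corresponds to $s=R_1/b+\mathcal O(1)$. Letting $R_1\to\infty$, we obtain for all $k\ge1$
\begin{equation}\label{eq:S}
 S_C(a)=\mathrm{const}-\ln b+\EE_\xi\int_0^\infty\Big(\frac{b^{1-k}(R^2-1)_+^m}{\sqrt{D(s)}}-\frac1{1+s}\Big)\dd s,
\end{equation}
where the constant depends only on $k$. For $k\ge2$ we use $b\,\partial_aR=\nu-R$ to find
\[
 \partial_a\big[b^{1-k}(R^2-1)_+^m\big]=-(k-1)\,b^{-k}(R^2-1)_+^{m-1}(1-R\nu).
\]
After division by $\sqrt{D(s)}$ this is $\mathcal O(s^{-2})$ at infinity, and its singularity $(R-1)^{m-1}$ is integrable, locally uniformly in $a$. So we may differentiate \eqref{eq:S} under the integral sign. Inserting the result into \eqref{eq:green} proves \eqref{eq:exact}.

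Now let $C=C_1\oplus0$ with $\|C_1\|<1$, so that $T(s)=0$. For $k\ge2$, the substitution $\sigma=(b(1+s))^{-2}$ turns \eqref{eq:exact} into \eqref{eq:block}. For $k=1$ we have $|q|=b\tau_1$, and \eqref{eq:block} follows directly from \eqref{eq:green}. The case $\|C_1\|=1$ follows by weak continuity.
\end{proof}

In particular, \eqref{eq:block} gives
\begin{equation}\label{eq:Fstar}
 F_{C_1\oplus0}(t)\le F_\star(t)=1-b^{k-1}+ab^{k-1}\sum_{j\ge0}\theta_jb^{2j},\qquad\theta_j=\frac{(k/2)_j}{((k+1)/2)_j}.
\end{equation}

\subsection{Statistics of $|\alpha|\cdot|\beta|$}

The quantity $-\log_{10}\rho$ measures the number of digits lost through the randomization. Our first comparison concerns its moments.

\begin{theorem}\label{thm:convex}
For every convex nondecreasing function $\varphi:[0,\infty)\to\RR$,
\[
 \EE\,\varphi(-\ln\rho)\le\EE\,\varphi(-\ln\rho_\star).
\]
\end{theorem}

\begin{proof}
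Let $\|C\|<1$. Since $q$ is a polynomial in $z_{k+1}$, the mean of $|q|^{2j}$ over the phase of $z_{k+1}$ is at least its value at $z_{k+1}=0$. Hence $S_C(a)\ge S_{C_1\oplus0}(a)$, with equality at $a=0$. By \eqref{eq:green} this means that
\begin{equation}\label{eq:integrated}
 \int_0^t\frac{F_C(r)\dd r}{r(1-r^2)^k}\le\int_0^t\frac{F_{C_1\oplus0}(r)\dd r}{r(1-r^2)^k},\qquad0<t<1 .
\end{equation}
To extend \eqref{eq:integrated} to $\|C\|=1$, apply it to $\vartheta C$ with $\vartheta\uparrow1$. On the left use \eqref{eq:lsc} and Fatou's lemma, and on the right use that \eqref{eq:block} increases with each $\tau_i$.

By \eqref{eq:Fstar} we may replace $F_{C_1\oplus0}$ by $F_\star$ in \eqref{eq:integrated}. The decreasing function $(1-r^2)^k\mathbf 1_{r<t}$ is a positive mixture of indicators $\mathbf 1_{r<t'}$. Therefore, for $0<t\le1$,
\[
 \EE\Big(\ln\frac t{|\alpha|}\Big)_+=\int_0^tF_C(r)\frac{\mathrm dr}r\le\int_0^tF_\star(r)\frac{\mathrm dr}r=\EE\Big(\ln\frac t{|\alpha_\star|}\Big)_+ .
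\]
Up to an additive constant, a convex nondecreasing function on $[0,\infty)$ is a positive mixture of the functions $r\mapsto(r+\ln t)_+$. So $\EE\,\varphi(r-\ln|\alpha|)\le\EE\,\varphi(r-\ln|\alpha_\star|)$ for every $r\ge0$. By independence, we can first replace $\alpha$ by $\alpha_\star$ and then $\beta$ by $\beta_\star$.
\end{proof}

\begin{corollary}\label{cor:digits}
With $H_k=1+\frac12+\dots+\frac1k$ and $H_0=0$, we have $\EE(-\ln\rho)<H_k+1$ and $\EE(-\ln\rho_\star)>H_{k-1}+1$.
\end{corollary}

\begin{proof}
By \eqref{eq:Fstar},
\[
 \EE(-\ln\rho_\star)=\int_0^1F_\star(\sqrt a)\,\frac{\mathrm da}a=H_{k-1}+\sum_{j\ge0}\frac{\theta_j}{k+2j}.
\]
The $\theta_j$ decrease to $0$ and $\theta_j-\theta_{j+1}=\theta_j/(k+2j+1)$. Thus $\sum_j\theta_j/(k+2j+1)=1$, and the series above lies strictly between $1$ and $1+1/k$. Now apply Theorem~\ref{thm:convex}.
\end{proof}

For complex $U,V$, the distribution $\mathrm{Beta}(1,k)$ gives $\EE(-\ln\rho)=H_k$. Real matrices therefore lose on average less than $\log_{10}\mathrm e<0.44$ additional digits, and no number smaller than $\log_{10}\mathrm e$ works for all $k$.

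\subsection{A comparison inequality}

A pointwise comparison of $F_C$ with $F_\star$ requires more work. We regard $\mathcal I$ as an integral over a region of the $(s,\nu)$ plane and evaluate it along the lines $\nu=1-us$, $u>0$.

\begin{lemma}\label{lem:lines}
Let $C$ be nondegenerate. For each $u>0$, the line $\nu=1-us$ meets each of the graphs of $\nu_+$ and $\nu_-$ exactly once, at heights $\nu_1\ge\nu_2$. Their mean $\bar\nu=(\nu_1+\nu_2)/2$ satisfies $0\le\bar\nu\le u$. Let $\EE_u$ denote the expectation over $\nu=\bar\nu+(\nu_1-\bar\nu)\cos\theta$ with a uniform angle $\theta$, and put $\mu=1-\nu$ and $s=\mu/u$. Then, for $\phi\ge0$,
\begin{equation}\label{eq:lines}
 \mathcal I(\phi)\le\int_0^\infty\EE_u\bigg[\frac{\phi(s,\nu)}{(s(s+2))^m}\sqrt{\frac{\mu}{\mu+2u-2\bar\nu}}\,\bigg]\frac{\mathrm du}u .
\end{equation}
\end{lemma}

\begin{proof}
Consider
\[
 P(s,\nu)=\det\begin{bmatrix}N(s)&-M_{12}\\-M_{12}^T&\nu I-M_{22}\end{bmatrix}=D(s)\,(\nu-\nu_+(s))(\nu-\nu_-(s)).
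\]
Let $E_1,E_2$ be the coordinate projectors onto $\RR^{2k}$ and $\RR^2$, and put $W_j=(I-M)^{1/2}E_j(I-M)^{1/2}$. Then $W_j\succeq0$, $W_1+W_2\preceq2I$, $\tr W_1=2k$, $\tr W_2=2$, and
\[
 P(s,1-us)=u^2\det(sI-W),\qquad W=W_2/u-W_1 .
\]
By Sylvester's law of inertia, $W$ has two positive eigenvalues $s_1\le s_2$ and $2k$ negative eigenvalues $-\epsilon_i$. We have $\epsilon_i\le2$ because $W\succeq-2I$. Both graphs start below the line and end above it. So each of them meets the line exactly once, and $\nu_j=1-us_j$.

Inequality \eqref{eq:nupm} gives $\bar\nu\ge0$. The compression of $W$ to the two-dimensional range of $W_2$ has trace at least $2/u-(4-2)$. By Ky Fan's maximum principle, $2(1-\bar\nu)/u=s_1+s_2\ge2/u-2$, that is, $\bar\nu\le u$.

The trace of $W$ gives $\sum_i\epsilon_i=2k-2\bar\nu/u$. Subject to this constraint and $0\le\epsilon_i\le2$, the concave function $\sum_i\ln(s+\epsilon_i)$ is minimal at a vertex, where at most one $\epsilon_i$ differs from $0$ and $2$. Therefore
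\begin{equation}\label{eq:vertex}
 \prod_{i=1}^{2k}(s+\epsilon_i)\ge s^k(s+2)^{k-1}(s+2-2\bar\nu/u),\qquad s>0 .
\end{equation}

Since $w\ne0$, the rational matrix $T(s)$ is a multiple of the identity for only finitely many $s$. So $\nu_-(s)<\nu_+(s)$ for almost all $s$, and $s_1<s_2$ for almost all $u$. For fixed $s$, the variable $\xi^TT(s)\xi$ has the arcsine distribution on $[\nu_-(s),\nu_+(s)]$. For fixed $u$, the variable $s$ under $\EE_u$ has the arcsine distribution on $[s_1,s_2]$. Since $\mathrm d\nu\dd s=s\dd u\dd s$, we get
\[
 \mathcal I(\phi)=\iint_{s>0,\ P<0}\frac{\phi\dd\nu\dd s}{\pi\sqrt{-P}}
 =\int_0^\infty\EE_u\bigg[\frac{s\,\phi(s,\nu)}{\prod_i(s+\epsilon_i)^{1/2}}\bigg]\frac{\mathrm du}u .
\]
It remains to insert \eqref{eq:vertex}.
\end{proof}

From now on, $\sigma$ and $u$ are linked by $\sigma=a(1+u)$. For $a<\sigma\le1$ we set
\[
 \chi=\frac{2u}{2u+1-\sigma},\qquad p=\frac\mu{\mu+2u},\qquad\Phi(\mu)=\sqrt p\,(1-\sigma p)^m,
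\]
and
\[
 \Lambda=\EE_u\bigg[\Phi(\mu)\sqrt{\frac{\mu+2u}{\mu+2u-2\bar\nu}}\,\bigg],\qquad\Lambda_\star=\Phi(1).
\]
Note that $\chi\le1$, and that $\Lambda\le1$ because $\bar\nu\le u$.

\begin{proposition}\label{prop:compare}
For $k\ge1$ and nondegenerate $C$,
\begin{equation}\label{eq:compare}
 F_C(t)\le1-b^{k-1}+\EE_\sigma[\mathbf 1_{\sigma>a}\,\chi\Lambda],\qquad
 F_\star(t)=1-b^{k-1}+\EE_\sigma[\mathbf 1_{\sigma>a}\,\chi\Lambda_\star].
\end{equation}
\end{proposition}

\begin{proof}
Let $k\ge2$. With $u=(1-\nu)/s$ we have $R-1=s(1-\sigma)$ and $R+1=(s+2)(1-\sigma p)$. Together with $1-R\nu=su-\nu(R-1)$, this gives
\[
 1-R\nu=\frac{su^2}{2u+1-\sigma}\,(R+1)-\nu\,(R-1)\,\frac{b(1+u)}{b+(1+b)u}.
\]
Accordingly, the integrand in \eqref{eq:exact} equals $\phi_1-\nu\phi_2$. Both $\phi_1$ and $\phi_2$ vanish for $R\le1$, and for $R>1$
\[
 \phi_1=(s(s+2))^m(1-\sigma)^{m-1}(1-\sigma p)^m\,\frac{u\chi}2,\qquad
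 \phi_2=(R-1)^m(R+1)^{m-1}\frac{b(1+u)}{b+(1+b)u}.
\]
Since $m\ge\frac12$, the function $(R-1)^m(R+1)^{m-1}$ increases with $R$. The last fraction decreases with $u$. For fixed $s$, the function $\phi_2$ is therefore nonnegative and nondecreasing in $\nu$, so that $\nu\phi_2(s,\nu)\ge\nu\phi_2(s,0)$. By \eqref{eq:nupm}, $\xi^TT(s)\xi$ has a nonnegative mean. Hence $\mathcal I(\nu\phi_2)\ge0$. Applying \eqref{eq:lines} to $\phi_1$ and using $\mathrm d\sigma=a\dd u$ gives the inequality in \eqref{eq:compare}.

For the equality, apply \eqref{eq:exact} to $\vartheta I_k\oplus0$ and let $\vartheta\uparrow1$. Then $\nu=0$ and $D(s)\downarrow(s(s+2))^k$, and the substitution $s=1/u$ gives the claim.

Let $k=1$. Then $m=0$, $\sigma=\chi=1$, and $\Lambda$ is a continuous function of $u$ alone. The condition $R>1$ reads $u<b/a$. For $a'>a$ and $b'=1-a'$, formulas \eqref{eq:S} and \eqref{eq:lines} give
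\[
 S_C(a)-S_C(a')\le\ln\frac{b'}b+\int_{b'/a'}^{b/a}\Lambda\,\frac{\mathrm du}u .
\]
Letting $a'\downarrow a$ yields $-abS_C'(a)\le\Lambda-a$ at $u=b/a$, so $F_C(t)\le\Lambda$ by \eqref{eq:green}. Finally, \eqref{eq:block} gives $F_\star(t)=(1+2b/a)^{-1/2}=\Lambda_\star$.
\end{proof}

\subsection{Bounds on left tail of $|\alpha|$}

\begin{proposition}\label{prop:single}
For all $C$ and $0<t<1$,
\begin{equation}\label{eq:single}
 F_C(t)\le c_kt+kt^2 .
\end{equation}
Moreover, $F_\star(t)/t\to c_k$ as $t\to0$, and $F_\star(t)\ge\sqrt k\,t/30$ for $kt^2\le1/8$.
\end{proposition}

\begin{proof}
We may assume that $C$ is nondegenerate. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
 \Lambda\le\EE_u\sqrt{\frac\mu{\mu+2u-2\bar\nu}}\le\sqrt{\frac{1-\bar\nu}{1+2u-3\bar\nu}}\le\frac1{\sqrt{1+2u}}\qquad\text{for }u\ge1 .
\end{equation}
Hence $F_C(t)\le(k-1)a+\EE_\sigma\psi(\sigma/a)$, where $\psi(r)$ equals $0$ on $(0,1]$, $1$ on $(1,2)$, and $(2r-1)^{-1/2}$ on $[2,\infty)$. Put $\Delta(r)=\psi(r)-(2r)^{-1/2}$. By \eqref{eq:sigma}, it suffices to show that $\EE_\sigma\Delta(\sigma/a)\le a$. On the three intervals above, $\Delta$ is bounded from above by $0$, $\frac12$, and $\frac12r^{-3/2}$, respectively.

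For $k=1$, the claim follows from $\Delta(r)\le1/r$. For $k=2$, the bound \eqref{eq:single} is trivial if $a>1/4$. If $a\le1/4$, the density of $\sigma$ is at most $1$ on $(a,2a)$, and so
\[
 \EE_\sigma\Delta(\sigma/a)\le\frac a2+\frac{a^{3/2}}2\int_{2a}^1\frac{\mathrm d\sigma}{2\sigma^{3/2}\sqrt{1-\sigma}}=\frac a2+\frac{a^{3/2}}2\sqrt{\frac{1-2a}{2a}}\le a .
\]
For $k\ge3$, the density of $\sigma$ is nonincreasing. The integral $\int_0^r\Delta$ equals $(r-1)_+-\sqrt{2r}$ for $r\le2$ and $1-\sqrt3+\sqrt{2r-1}-\sqrt{2r}$ for $r\ge2$. It is never positive, so $\EE_\sigma\Delta(\sigma/a)\le0$. This proves \eqref{eq:single}.

For the lower bounds, observe that $\chi\ge u/(1+u)$ and $\sigma/(1+2u)\le a$. Thus
\[
 \chi\Lambda_\star\ge(1-a/\sigma)\,b^m\,t/\sqrt{2\sigma}.
\]
Fatou's lemma and \eqref{eq:single} show that $F_\star(t)/t\to c_k$. By \eqref{eq:sigma} and Markov's inequality, the event $\mathcal E=\{1/(4k)\le\sigma\le4/k\}$ has probability at least $1/4$. For $kt^2\le1/8$ we conclude that
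\begin{equation}\label{eq:lower}
 F_\star(t)\ge\EE_\sigma[\mathbf 1_{\mathcal E}\,\chi\Lambda_\star]\ge\frac14\cdot\frac12\cdot\frac78\cdot\frac{\sqrt k\,t}{\sqrt8}\ge\frac{\sqrt k\,t}{30},
\end{equation}
which is the last assertion.
\end{proof}

We now show that $F_C\le F_\star$ in the left tail. In order to pass to the product, we also need to know that any excess for larger $t$ is accompanied by a proportional gain in the tail.

\begin{proposition}\label{prop:stable}
There are absolute constants $0<\eta\le1/8$ and $K_0>0$ such that, for all $k$ and $C$, and with $d=\|v\|^2+|w|^2\in[0,1]$,
\begin{align}
 F_C(t)&\le(1-\eta d)\,F_\star(t)&&\text{if }kt^2\le\eta,\label{eq:gain}\\
 F_C(t)&\le F_\star(t)+K_0d&&\text{if }kt^2>\eta.\label{eq:loss}
\end{align}
\end{proposition}

\begin{proof}
Let $C$ be nondegenerate. In this proof, $K$ and all constants implied by $\mathcal O(\cdot)$ are absolute, and $K$ may change from line to line. Put $\delta_u=\bar\nu+\EE_u\nu^2$. From $0\le\bar\nu\le\nu_1$ and $\EE_u\nu^2=\bar\nu^2+(\nu_1-\bar\nu)^2/2$ we get $|\nu|\le\nu_1$ and $\nu_1^2/3\le\EE_u\nu^2\le\nu_1^2$.

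\emph{Step 1. For all $a<\sigma\le1$, we have $\Lambda\le\Lambda_\star+K(1+u)d$.}
Since $\Lambda\le1$, we may assume that $(1+u)d<1/64$. At $s=3/(4u)$, inequality \eqref{eq:nupm} gives $\nu_+(s)<1/4=1-us$. So both graphs meet the line to the right of this point, and $\nu_1<1/4$. Using \eqref{eq:nupm} again, we see that $\bar\nu$ and $\nu_1-|w|$ lie in $[0,\frac43u\|v\|^2]$. Hence $\nu_1^2\le2|w|^2+(\nu_1-|w|)$ and $\delta_u\le3(1+u)d$.

We have $\mu\in[\frac34,\frac54]$, so the square root in the definition of $\Lambda$ is $1+\mathcal O(\bar\nu)$. To control $\Phi$, let $\mathcal D=\mu\,\mathrm d/\mathrm d\mu$ and $r=m\sigma p$. Then $\mathcal Dp=p(1-p)$ and
\[
 \mathcal D\ln\Phi=\frac{1-p}2-r\,\frac{1-p}{1-\sigma p},\qquad
 \mathcal D\,\frac{1-p}{1-\sigma p}=-\frac{(1-\sigma)p(1-p)}{(1-\sigma p)^2}\in[-1,0].
\]
Thus $|\mathcal D\ln\Phi|$ and $|\mathcal D^2\ln\Phi|$ are at most $1+2r$, while $\Phi\le\mathrm e^{-r}$. It follows that $\Phi$, $\Phi'$, and $\Phi''$ are $\mathcal O(1)$ on $[\frac34,\frac54]$. Taylor's theorem at $\mu=1$ gives $\Lambda\le\Phi(1)+K\delta_u$, as required.

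\emph{Step 2. There is an absolute constant $u_0\ge2$ such that $\Lambda\le(1-d/100)\Lambda_\star$ whenever $u\ge u_0$ and $ka\le1/u_0$.}
For $u\ge1$, both intersections have $s\le2$. So \eqref{eq:nupm} gives $\bar\nu\ge\|v\|^2/4$ and $\nu_1\ge|w|$, and therefore $\delta_u\ge d/4$.

Write $\Phi(\mu)=\Phi(1)\sqrt\mu\,Q(\mu)$. Then $Q(1)=1$ and
\[
 (\ln Q)'=-\frac1{2(\mu+2u)}-\frac{2um\sigma}{(\mu(1-\sigma)+2u)(\mu+2u)} .
\]
Since $m\sigma\le kau$, both $Q'$ and $Q''$ are $\mathcal O(1/u_0)$ on $[0,2]$. Together with $|\sqrt\mu-1|\le|\nu|$, this gives
\[
 \sqrt\mu\,Q(\mu)=\sqrt\mu-Q'(1)\nu+\mathcal O(\nu^2/u_0).
\]
The square root in the definition of $\Lambda$ is $1+\mathcal O(\bar\nu/u_0)$. Finally, for $0\le\mu\le2$,
\[
 \sqrt\mu=1-\frac\nu2-\frac{\nu^2}{2(1+\sqrt\mu)^2}\le1-\frac\nu2-\frac{\nu^2}{12}.
\]
Altogether, $\Lambda/\Lambda_\star\le1-\delta_u/12+K\delta_u/u_0$. For sufficiently large $u_0$ this is at most $1-\delta_u/24\le1-d/100$.

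\emph{Step 3. Integration over $\sigma$.}
By \eqref{eq:compare}, $F_C(t)-F_\star(t)\le\EE_\sigma[\mathbf 1_{\sigma>a}\chi(\Lambda-\Lambda_\star)]$. Suppose that $4(1+u_0)kt^2\le1$. Then $u\ge u_0$ on $\mathcal E$, and $\PP(u<u_0)\le(1+u_0)kt^2$ by \eqref{eq:sigma}. We use Step 1 for $u<u_0$, and Step 2 with \eqref{eq:lower} for $u\ge u_0$. This gives
\[
 F_C(t)-F_\star(t)\le d\,\big(Kkt^2-\sqrt k\,t/3000\big).
\]
In this range $F_\star(t)\le2\sqrt k\,t$ by \eqref{eq:single}, so \eqref{eq:gain} holds for a sufficiently small absolute $\eta$. For arbitrary $t$, Step 1 gives
\[
 F_C(t)-F_\star(t)\le Kd\,\EE_\sigma[\sigma/a]\le\frac{2Kd}{kt^2},
\]
which proves \eqref{eq:loss}.
\end{proof}

\subsection{Bounds on left tail of $|\alpha|\cdot|\beta|$}

\begin{theorem}\label{thm:tail}
There is an absolute constant $\eta_0>0$ with the following property. Let $\lambda_0$ be any finite simple eigenvalue of any real or complex $n\times n$ pencil of normal rank $n-k$, $k\ge1$. Let $U,V$ be independent and uniform on the real Stiefel manifold. Then:
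\begin{enumerate}
\item[a)] For $0<t\le\eta_0/k$, we have $\PP(\rho<t)\le\PP(\rho_\star<t)$, with equality for the pencil \eqref{eq:worst}.
\item[b)] For $0<t\le1/(2k)$, we have $\displaystyle\PP(\rho<t)\le c_k^2\,t\ln\frac1{2kt}+4kt$.
\item[c)] As $t\to0$, we have $\PP(\rho_\star<t)\sim c_k^2\,t\ln(1/t)$. Hence the constant $c_k^2$ in b) is optimal.
\end{enumerate}
\end{theorem}

\begin{proof}
For finite measures $\pi',\pi''$ on $(0,\infty)$, put
\[
 \langle\pi',\pi''\rangle=(\pi'\otimes\pi'')\{(r,r'):rr'<t\}=\int\pi'\big((0,t/r)\big)\dd\pi''(r).
\]
This form is symmetric and bilinear. For positive measures, it does not decrease when either distribution function is increased.

a) Let $t_1=\sqrt{\eta/k}$. Let $\pi_\star$ be the distribution of $|\alpha_\star|$, let $\pi_-$ be its restriction to $(0,t_1)$, and let $\pi_+$ be the unit mass at $t_1$. With $K_1=K_0+1$ and $0\le d\le1$, define
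\[
 \pi_d=\pi_\star-\eta d\,\pi_-+K_1d\,\pi_+ .
\]
This is a positive measure with $\pi_d\ge(1-\eta)\pi_-$ and $\pi_0=\pi_\star$. Proposition~\ref{prop:stable} gives $F_C(r)\le\pi_d((0,r))$ for all $r>0$. If $d'$ is the corresponding parameter for $\beta$, then $\PP(\rho<t)\le\langle\pi_d,\pi_{d'}\rangle$.

Let $t\le t_1^2$. By \eqref{eq:single},
\[
 \langle\pi_+,\pi_{d'}\rangle\le F_\star(t/t_1)\le2kt/\sqrt\eta .
\]
By \eqref{eq:lower}, the distribution function of $\pi_-$ is at least that of $\sqrt k/30$ times the Lebesgue measure on $(0,t_1)$. Hence
\[
 \langle\pi_-,\pi_{d'}\rangle\ge(1-\eta)\langle\pi_-,\pi_-\rangle\ge(1-\eta)\,\frac{kt}{900}\ln\frac\eta{kt}.
\]
We can therefore choose an absolute $\eta_0\le\eta$ such that, for $kt\le\eta_0$ and all $d,d'\in[0,1]$,
\[
 \langle\pi_d,\pi_{d'}\rangle-\langle\pi_0,\pi_{d'}\rangle=d\,\big(K_1\langle\pi_+,\pi_{d'}\rangle-\eta\langle\pi_-,\pi_{d'}\rangle\big)\le0 .
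\]
Applying this once in each argument gives $\langle\pi_d,\pi_{d'}\rangle\le\langle\pi_0,\pi_0\rangle=\PP(\rho_\star<t)$.

b) Let $t_0>0$ solve $c_kt_0+kt_0^2=1$, and put $\vartheta=kt_0^2$. From $k/2\le c_k^2\le\pi k/4$ we get $0.42\le\vartheta\le0.5$. Let $r=t/t_0^2=kt/\vartheta$. If $r>1$, then $4kt>1$ and there is nothing to prove. Otherwise, \eqref{eq:single} lets us replace $|\alpha|/t_0$ and $|\beta|/t_0$ by independent variables with the distribution function $J(\omega)=(1-\vartheta)\omega+\vartheta\omega^2$ on $[0,1]$. This gives
\begin{align*}
 \PP(\rho<t)&\le J(r)+\int_r^1J(r/\omega)J'(\omega)\dd\omega\\
 &=\big((1-\vartheta)^2r+2\vartheta^2r^2\big)\ln\frac1r+3\vartheta(1-\vartheta)r(1-r)+(1-\vartheta)r+\vartheta r^2\\
 &\le(1-\vartheta)^2r\ln\frac1r+(1+2\vartheta-\vartheta^2)\,r,
\end{align*}
where we used $r\ln(1/r)\le1-r$. Now $(1-\vartheta)^2r=c_k^2t$ and $1/r\le1/(2kt)$. The last term equals $(1/\vartheta+2-\vartheta)kt\le4kt$.

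c) The upper bound follows from b). For $0<c<c_k$, Proposition~\ref{prop:single} provides $t_2>0$ such that $F_\star(r)\ge cr$ on $(0,t_2]$. Comparison with $c$ times the Lebesgue measure on $(0,t_2)$ gives $\PP(\rho_\star<t)\ge c^2t\ln(t_2^2/t)$ for $t\le t_2^2$.
\end{proof}

By \eqref{eq:lower}, $\PP(\rho_\star<\eta_0/k)\ge F_\star(\sqrt{\eta_0/k})^2\ge\eta_0/900$. Part a) therefore gives the exact worst case at all failure probabilities below a level that is independent of $n$ and $k$.

\subsection{Influence of the minimal indices}

For a fixed pencil the tail can be much thinner than in the worst case. In the next result, the implied constants depend on the pencil.

\begin{proposition}\label{prop:indices}
Let $A,B$ be real, let $\lambda_0\notin\RR$, and let $\ell$ be the number of nonzero right minimal indices. As $t\to0$, the probability $\PP(|\alpha|<t)$ is of exact order $t$ if $\ell=0$. It is $\mathcal O(t^2\ln(1/t))$ if $\ell=1$, and $\mathcal O(t^2)$ if $\ell\ge2$.
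\end{proposition}

\begin{proof}
The $\tau_i$ are the cosines of the principal angles between $\ran X_1$ and its complex conjugate. A vector in both spaces is annihilated by $A-\lambda_0B$ and by $A-\bar\lambda_0B$, so it lies in $\ker A\cap\ker B$. Conversely, this common kernel is invariant under conjugation and is contained in $\ran X_1$. Its dimension is $k-\ell$ by the Kronecker canonical form. So exactly $k-\ell$ of the $\tau_i$ are equal to $1$.

Since $1-b^2\sigma\ge\max(1-\sigma,t^2)$, the expectation in \eqref{eq:block} is bounded for $\ell\ge2$ and is $\mathcal O(\ln(1/t))$ for $\ell=1$. Both upper bounds now follow from \eqref{eq:integrated} and $F_C(t)\ln2\le\int_t^{2t}F_C(r)\dd r/r$.

For $\ell=0$ we can choose $X_1$ real and $x$ with $\|\re x\|^2\ge1/2$. Then $\re x$ is orthogonal to $X_1$, and
\[
 |\alpha|^{-2}=1+\|G_1^{-1}g\|^2\ge\tfrac12\big(1+\|G_1^{-1}\re g\|^2/\|\re x\|^2\big).
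\]
The expression in parentheses is $|\alpha|^{-2}$ for the real orthonormal basis $[X_1\ \ \re x/\|\re x\|]$, so its reciprocal is distributed as $\mathrm{Beta}(1/2,k/2)$. This gives a lower bound of order $t$, and \eqref{eq:single} gives the upper bound.
\end{proof}

\paragraph{Summary}
With real $U$ and $V$, each of the three methods satisfies
\[
 \widetilde\gamma\le\gamma(\lambda_0)\le\widetilde\gamma/t
\]
with probability at least $1-kt\big(4+\frac\pi4\ln\frac1{2kt}\big)$, for any given finite simple eigenvalue and $0<t\le1/(2k)$. Suppose that the pencil is real, the eigenvalue is not real, and at least two minimal indices on each side are nonzero. Then the failure probability is $\mathcal O(t^2\ln(1/t))$, which is the same order as for complex $U$ and $V$.

\section{Examples}\label{sec:examples}

\begin{example}
For the pencil \eqref{eq:worst}, formula \eqref{eq:block} gives
\[
 F_\star(t)=\frac t{\sqrt{2-t^2}}\quad(k=1),\qquad F_\star(t)=\frac{2t}{\sqrt{2-t^2}}-t^4\quad(k=3).
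\]
For a real eigenvalue of a real pencil, the density of $|\alpha|$ at $0$ is $2/\mathrm B(1/2,k/2)=2\sqrt2\,c_k/\pi$. Hence $\PP(\rho<t)\sim(8/\pi^2)\,c_k^2\,t\ln(1/t)$ in that case. By Theorem~\ref{thm:tail}, the worst non-real eigenvalue has a tail that is asymptotically heavier by exactly the factor $\pi^2/8\approx1.23$, for every $k$.
\end{example}

\begin{example}\label{ex:fail}
The restriction on $t$ in Theorem~\ref{thm:tail}\,a) cannot be removed. Let $x=(e_1+\ii e_2)/\sqrt2\in\CC^{k+1}$ and consider the pencil $(\ii-\lambda)xx^*$, which has normal rank one. The vectors $\tilde x$ and $\tilde y$ are real up to a phase, so $|\alpha|,|\beta|\le1/\sqrt2$. Hence $\PP(\rho<t)=1$ for $t>1/2$. On the other hand, \eqref{eq:Fstar} and $\theta_j\le1$ give $F_\star(t)<1$ for all $t<1$, and so $\PP(\rho_\star<t)<1$ for all $t<1$.

The comparison fails for real pencils as well. Take the direct sum of the $2\times2$ block in \eqref{eq:worst} and Kronecker blocks with minimal indices $0,\dots,0,1$ on each side. At $\lambda_0=\ii$, the space $\ran X_1$ is spanned by $k-1$ real vectors and a vector $h_1+\ii h_2$, and $\ran X$ is obtained by adding a vector $h_3+\ii h_4$. A real equivalence transformation can move these $k+3$ real vectors to any linearly independent position. Let them approach $e_3,\dots,e_{k+1}$ and $(h_1,h_2,h_3,h_4)=(e_1,-e_2,e_1,e_2)$, and do the same on the left. Then the distribution of $\rho$ converges to the one above, so $\PP(\rho<t)\to1$ for $t>1/2$.

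For a single factor and $k=1$ we know the exact range. By \eqref{eq:compare} and \eqref{eq:jensen}, $\max_CF_C(t)=F_\star(t)$ for $t\le1/\sqrt2$. The first pencil of this example shows that the maximum is $1$ for $t>1/\sqrt2$.
\end{example}

\section{Conclusions}

Real random matrices can be used in all three methods for every finite simple eigenvalue, and their worst-case effect on its condition number is described by the single pencil \eqref{eq:worst}. This holds for all increasing convex moments of the number of lost digits and for all sufficiently small failure probabilities. We have not computed a numerical value of $\eta_0$, and the largest range of $t$ in Theorem~\ref{thm:tail}\,a) remains unknown. The bound in Theorem~\ref{thm:tail}\,b) is explicit and does not depend on this constant.

\end{document}
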